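\documentclass[a4paper,amsfonts,amssymb,amsmath,reprint,nofootinbib,onecolumn]{revtex4-1}
\usepackage[english]{babel}
\usepackage{hyperref}

\begin{document}

\title{Thermodynamic Criticality in FLRW Cosmology with General Horizon Entropy:\\
Universality Classes, Global Phase Diagram and Dynamical Accessibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical behavior of the apparent horizon of a Friedmann-Lema\^{\i}tre-Robertson-Walker universe for an arbitrary increasing analytic entropy $S(R_A)$ and any spatial curvature. The critical points are exactly the zeros of the second derivative of $\sqrt{dS/dR_A}$. If small horizons obey the area law, a stable critical point with $T_c>0$ and $\rho+p>0$ exists if and only if $S$ is not convex in $R_A$. Every stable critical point at positive temperature has exponents $(\alpha_{cr},\beta_{cr},\gamma_{cr},\delta_{cr})=(0,1/(2k),1,2k+1)$ for an integer $k\geq1$, and every $k$ occurs. Along the coexistence curve the normalized Ruppeiner curvature obeys $R_Nt^2\to-1/(8k^2)$. For a class containing the R\'enyi and the non-extensive Loop Quantum Gravity (LQG) entropies we obtain the whole coexistence curve. It ends at a nonzero temperature $T_0$ precisely when the entropy is bounded, and for the LQG entropy $0.950<T_0/T_c<0.962$. We also determine what matter can reach the transition. In the LQG model the critical point requires $p/\rho\simeq0.902$, and the spinodal requires $p/\rho>1/3$, a bound that is sharp. A universe of radiation, dust and non-negative vacuum energy therefore reaches neither. If its horizon grows large enough, it does cross the coexistence curve and becomes metastable.
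\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Gravitational horizons carry an entropy and a temperature, and the field equations can be recovered from the thermodynamic relations between them \cite{Bekenstein1973,Hawking1975,Jacobson1995}. For a Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) universe the relevant surface is the apparent horizon. On it, the unified first law with the Kodama-Hayward temperature reproduces the Friedmann equations \cite{Kodama1980,Hayward1998,CaiKim2005,AkbarCai2007}. A change of the entropy-area relation then produces a change of the cosmological dynamics \cite{CaiCaoHu2008,CruzGSL2026}, and many entropies have been studied in this way \cite{Review2026}.

A related line of work carries the $P$-$V$ criticality of AdS black holes \cite{KubiznakMann2012} over to cosmology. Kong et al.\ took the work density as the pressure. They found no critical point in Einstein gravity, and one in a Horndeski theory, with coexistence above the critical temperature \cite{Kong2022}. Later studies treated scalar-tensor gravity \cite{Abdusattar2023} and the Kaniadakis \cite{Housset2024}, exponentially corrected \cite{Rivadeneira2025}, quantum-corrected \cite{Romero2026} and fractional \cite{CruzFractional2026} entropies. The outcome depends on the model: some have a Van der Waals-like transition, some a negative critical temperature, and some no transition at all. The thermodynamics of late-time cosmology has also been examined with dynamical-systems methods \cite{Dynamical2025}.

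The work closest to ours is that of Cruz, Saavedra and Rodriguez \cite{CSR2026}, who considered Majhi's non-extensive Loop Quantum Gravity (LQG) entropy \cite{Majhi2017}. They showed that a positive-temperature critical point exists for entropic index $q>1$, derived its mean-field exponents and the scaling of the Ruppeiner curvature, and verified coexistence numerically at $T=0.98T_c$. They left the behavior of other entropies to a case-by-case analysis, and left open whether a cosmological solution reaches the critical regime. Lepe and Saavedra have since obtained an exact coexistence curve for a holographic model with spatial curvature, using a different, sector-resolved pressure \cite{LepeSaavedra2026}. There too the exponents are mean-field, and the dynamical question is left separate.

Three questions therefore remain. Which entropies have a critical point, and with which exponents? How far below $T_c$ does coexistence persist? What matter content takes a universe to the transition?

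In this work we answer the first question for general analytic entropies, and the other two for a class that contains the LQG entropy. The main step is to write the equation of state in terms of the Friedmann function $\rho(1/R_A)$, so that criticality becomes a question about the convexity of one function. The critical point, exponents and curvature scaling of Ref.~\cite{CSR2026} follow as a special case. For that same model we find that coexistence is confined to the last five percent of temperatures below $T_c$, and that ordinary matter can cross the coexistence curve but cannot reach the critical point. All derivations are analytic. Decimal values are evaluations of closed expressions with the tabulated exponential integral \cite{AS}.

Sections~\ref{sec:entropy}--\ref{sec:eos} set up the entropy, the dynamics and the equation of state. Section~\ref{sec:critical} gives the criterion for a critical point, Sec.~\ref{sec:gibbs} the global phase diagram, and Sec.~\ref{sec:exponents} the universality classes. Cosmological histories are treated in Sec.~\ref{sec:cosmological} and the thermodynamic geometry in Sec.~\ref{sec:ruppeiner}. Section~\ref{sec:conclusions} collects the results and their limitations.

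\section{General Horizon Entropy}
\label{sec:entropy}

Let the entropy be a real-analytic function $S(R_A)$ of the horizon radius $R_A>0$. We write $S_R$, $S_{RR}$, $S_{RRR}$ for its derivatives and assume
\begin{equation}
S_R>0.
\end{equation}
Further hypotheses are stated where they are used.

As a running example we take the family
\begin{equation}
S_R=\frac{2\pi\Lambda}{G}R_A\left(1+\frac{x}{m}\right)^{-m},
\qquad x=bR_A^2,
\label{eq:family}
\end{equation}
with $b,\Lambda>0$ and $0<m\leq\infty$. Finite $m$ gives a Sharma-Mittal entropy \cite{Jahromi2018}, and $m=1$ the R\'enyi entropy \cite{CzinnerIguchi2016}. For $m=\infty$ the last factor is $e^{-x}$, and Eq.~\eqref{eq:family} integrates to the $q>1$ branch of
\begin{equation}
S_{\mathrm{LQG}}=\frac{e^{\beta R_A^2}-1}{1-q},
\qquad
\beta=\frac{\pi(1-q)\Lambda}{G}=-b.
\end{equation}
Our $x$ is thus minus the variable of that name in Ref.~\cite{CSR2026}. The entropy~\eqref{eq:family} is bounded exactly when $m>1$.

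\section{Modified Friedmann Equations}
\label{sec:friedmann}

We recall the standard derivation \cite{AkbarCai2007,CaiCaoHu2008} in the conventions of Ref.~\cite{CSR2026}. For spatial curvature $K$, define
\begin{equation}
h=\frac{1}{R_A}=\sqrt{H^2+\frac{K}{a^2}},
\qquad
\tau=2\pi T=h\left(1-\frac{\dot R_A}{2HR_A}\right),
\label{eq:htau}
\end{equation}
where $T$ is the Kodama-Hayward temperature. In a flat expanding universe $h=H$. The first law on the horizon is
\begin{equation}
T\,dS=-dE+W\,dV,
\qquad
V=\frac{4\pi}{3h^3},\quad E=\rho V,\quad W=\frac{\rho-p}{2}.
\label{eq:firstlaw}
\end{equation}
The continuity equation $\dot\rho=-3H(\rho+p)$ gives $-\dot E+W\dot V=8\pi^2THR_A^4(\rho+p)$. The temperature cancels from Eq.~\eqref{eq:firstlaw}, leaving
\begin{equation}
S_R\dot R_A=8\pi^2HR_A^4(\rho+p)=-\frac{8\pi^2}{3}R_A^4\dot\rho .
\label{eq:dyn}
\end{equation}
Hence $\rho$ is a function of $h$. With a prime denoting $d/dh$,
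\begin{equation}
\rho'(h)=\frac{3}{8\pi^2}h^2S_R>0 .
\label{eq:friedmann}
\end{equation}
Eliminating $\dot R_A$ between Eqs.~\eqref{eq:htau} and \eqref{eq:dyn} yields
\begin{equation}
\rho+p=\frac23(h-\tau)\rho'.
\label{eq:rhop}
\end{equation}
Neither equation contains $K$.

\section{Equation of State and Response Functions}
\label{sec:eos}

As in Refs.~\cite{Kong2022,CSR2026}, the pressure is $P=W$ and the internal energy is $U=-E$. Since $P=\rho-\frac12(\rho+p)$,
\begin{equation}
P(h,\tau)=\rho-\frac13(h-\tau)\rho' .
\label{eq:EOS}
\end{equation}
The pressure increases with $\tau$ at fixed $h$, and
\begin{equation}
3\,\partial_hP=2\rho'-(h-\tau)\rho'' .
\label{eq:Ph}
\end{equation}
Because $S$ depends only on $V$, the response functions are
\begin{equation}
C_V=0,\qquad
\kappa_T=\frac{3}{h\,\partial_hP},\qquad
C_P=TV\left(\frac{2\pi\rho'}{3}\right)^2\kappa_T .
\end{equation}
We call a state locally stable if $\partial_hP>0$.

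For the LQG entropy, with the integration constant fixed by $\rho(0^+)=0$, Eq.~\eqref{eq:friedmann} gives
\begin{equation}
\rho'=\frac{3\Lambda}{4\pi G}he^{-x},
\qquad
\frac{\rho}{\rho'}=\frac h2\varphi(x),
\qquad
\varphi(x)=\int_0^\infty\frac{e^{-xs}\,ds}{(1+s)^2}=1+xe^x\operatorname{Ei}(-x).
\label{eq:varphi}
\end{equation}
With $v=2/h$, Eq.~\eqref{eq:EOS} is then the equation of state of Ref.~\cite{CSR2026}.

\section{Spinodal Curve and Critical Point}
\label{sec:critical}

The spinodal is the locus $\partial_hP=0$. Since $\rho'\neq0$, Eq.~\eqref{eq:Ph} shows that $\rho''\neq0$ at each of its points. Wherever $\rho''\neq0$ we can write
\begin{equation}
\partial_hP=\frac{\rho''}{3}\left[\tau-\tau_{\mathrm{sp}}(h)\right].
\label{eq:factor}
\end{equation}
In terms of $y=\sqrt{\rho'}$, and using $\rho''=3(2hS_R-S_{RR})/8\pi^2$,
\begin{equation}
\tau_{\mathrm{sp}}=h-\frac{2\rho'}{\rho''}=h-\frac{y}{y'}=\frac{-hS_{RR}}{2hS_R-S_{RR}} .
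\label{eq:spinodal}
\end{equation}
On the spinodal, Eq.~\eqref{eq:rhop} becomes
\begin{equation}
\rho+p=\frac{4\rho'^2}{3\rho''}.
\label{eq:rhopsp}
\end{equation}

By Eq.~\eqref{eq:factor}, the criticality conditions $\partial_hP=\partial_h^2P=0$ are equivalent to $\tau=\tau_{\mathrm{sp}}$ and $\tau_{\mathrm{sp}}'=0$. Differentiation gives
\begin{equation}
\tau_{\mathrm{sp}}'=\frac{yy''}{y'^2},
\qquad
y''=\sqrt{\frac{3}{8\pi^2}}\;R_A^3\,\frac{d^2\sqrt{S_R}}{dR_A^2}.
\label{eq:tausp'}
\end{equation}
Hence the critical radii are exactly the solutions of
\begin{equation}
\frac{d^2\sqrt{S_R}}{dR_A^2}=0,
\qquad\text{that is,}\qquad
2S_RS_{RRR}=S_{RR}^2,
\label{eq:criterion}
\end{equation}
at which Eq.~\eqref{eq:spinodal} is finite, and that equation gives $T_c$. If $\sqrt{S_R}$ is linear in $R_A$, then $\tau_{\mathrm{sp}}$ is constant or undefined and there is no isolated critical point. We exclude this case.

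We call a critical point \emph{stable} if the critical isotherm is locally stable on both sides of it. We call it \emph{physical} if, in addition, $T_c>0$ and $\rho+p>0$. By Eq.~\eqref{eq:rhopsp}, $\rho+p>0$ means that the last denominator in Eq.~\eqref{eq:spinodal} is positive. Then $T_c>0$ forces $S_{RR}<0$. A physical critical point therefore requires $S$ to be non-convex.

For the converse, suppose that $S_R\to0$ as $R_A\to0$, which holds if small horizons obey the area law. Let $(R_1,R_2)$ be a maximal interval on which $S_{RR}<0$. We have $R_1>0$, since otherwise $S_R$ would be negative. On this interval $\rho''>0$ and $0<\tau_{\mathrm{sp}}<h$. At a finite endpoint $S_{RR}=0$, so $\tau_{\mathrm{sp}}=0$. If $R_2=\infty$, then $\tau_{\mathrm{sp}}<h\to0$ there. Thus $\tau_{\mathrm{sp}}$ has an interior maximum, which is isolated by analyticity. By Eqs.~\eqref{eq:factor} and \eqref{eq:rhopsp} it is a physical critical point. For every entropy with $S_R(0^+)=0$ we conclude that
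\begin{equation}
\text{a physical critical point exists}
\quad\Longleftrightarrow\quad
S_{RR}<0\ \text{ for some }R_A .
\label{eq:iff}
\end{equation}
In particular, every such entropy that is bounded has one. The Bekenstein-Hawking, Barrow, Kaniadakis and $q<1$ LQG entropies are convex in $R_A$ and have none. This is consistent with the negative critical temperatures found for the last two in Refs.~\cite{Housset2024,CSR2026}.

For the family~\eqref{eq:family}, let $X=x/(1+x/m)$, which increases from $0$ to $m$. From $R_AS_{RR}/S_R=1-2X$ and $R_A\,dX/dR_A=2X(1-X/m)$ one obtains
\begin{equation}
\tau_{\mathrm{sp}}=h\,\frac{2X-1}{2X+1},
\qquad
\frac{R_A^2}{\sqrt{S_R}}\frac{d^2\sqrt{S_R}}{dR_A^2}
=\left(1+\frac2m\right)X^2-2X-\frac14 .
\label{eq:quadratic}
\end{equation}
The quadratic is negative at $X=0$ and equals $m^2-1/4$ at $X=m$. There is therefore no critical point for $m\leq1/2$ and exactly one for $m>1/2$, at
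\begin{equation}
X_c=\frac{2+\sqrt{5+2/m}}{2(1+2/m)} .
\end{equation}
For $m=\infty$ this gives the critical point of Ref.~\cite{CSR2026},
\begin{equation}
x_c=1+\frac{\sqrt5}{2},
\qquad
\tau_c=\sqrt{(5\sqrt5-11)\,b}\simeq0.42466\sqrt b .
\label{eq:LQGcritical}
\end{equation}

\section{Gibbs Free Energy and Global Phase Diagram}
\label{sec:gibbs}

The global analysis needs information on the entropy at all radii. In this section we assume:
\begin{enumerate}
\item[(i)] $S_R/R_A$ tends to a positive constant as $R_A\to0$;
\item[(ii)] $S_R\to0$ as $R_A\to\infty$;
\item[(iii)] there is an $h_c$ with $y''>0$ for $h<h_c$ and $y''<0$ for $h>h_c$.
\end{enumerate}
By Eqs.~\eqref{eq:tausp'} and \eqref{eq:quadratic}, these hold for all $1/2<m\leq\infty$. We normalize $\rho(0^+)=0$, so that any vacuum energy is counted as part of the matter. Condition (ii) gives $\rho'=o(h^2)$, and hence $P\to0$ and $E\to0$ as $h\to0$. Condition (i) gives $P\to\infty$ and $E\to0$ as $h\to\infty$.

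We first fix the shape of the isotherms. On $(0,h_c]$ the function $y$ is strictly convex with $y(0^+)=0$, so $hy'>y>0$ and $0<\tau_{\mathrm{sp}}<h$. On $(h_c,\infty)$ it is positive and strictly concave, so again $y'>0$. Thus $\rho''>0$ everywhere. By Eq.~\eqref{eq:tausp'}, $\tau_{\mathrm{sp}}$ rises from $0$ to $\tau_c>0$ and then decreases. It eventually becomes negative, since otherwise $y/h$ would be non-decreasing, contrary to (i).

It follows from Eq.~\eqref{eq:factor} that $P$ is strictly increasing in $h$ for $\tau\geq\tau_c$. In particular, the critical isotherm is positive and $P_c>0$. For $0<\tau<\tau_c$, the pressure rises from $0$ to a maximum $P_1>0$ at some $h_1<h_c$, falls to a minimum $P_2$ at some $h_2>h_c$, and then rises without bound. Two locally stable states share the pressure $\bar P$ exactly when
\begin{equation}
\max(0,P_2)<\bar P<P_1 .
\label{eq:range}
\end{equation}
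They are a large horizon $h_l<h_1$ and a small horizon $h_s>h_2$.

To compare them, let $F=-E-TS$ be the Helmholtz free energy, which satisfies $\partial_hF=4\pi P/h^4$, and define
\begin{equation}
g(u)=F(u,\tau)+\bar PV(u),
\qquad
g'(u)=\frac{4\pi}{u^4}\left[P(u,\tau)-\bar P\right].
\label{eq:g}
\end{equation}
The stationary points of $g$ are the states with temperature $T$ and pressure $\bar P$, and its stationary values are their Gibbs free energies $\mathcal G$. A state is globally stable if it minimizes $g$, and metastable if it is locally but not globally stable.

The difference $\Delta=\mathcal G_l-\mathcal G_s$ obeys
\begin{equation}
\Delta=4\pi\int_{h_l}^{h_s}\frac{\bar P-P(u,\tau)}{u^4}\,du,
\qquad
\frac{\partial\Delta}{\partial\bar P}=V_l-V_s>0 .
\label{eq:Delta}
\end{equation}
The integrand is positive for $\bar P=P_1$. Hence there is at most one coexistence pressure, and it exists exactly when $\Delta$ is negative at the lower end of the range~\eqref{eq:range}. There are two cases.

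If $P_2>0$, the integrand is negative for $\bar P=P_2$, so coexistence occurs. In this case $P>0$ throughout, and $F(h)>F(0^+)$ for all $h$.

If $P_2\leq0$, let $h_0$ be the largest zero of $P$. As $\bar P\to0^+$ we have $\mathcal G_s\to F(h_0)$ and
\begin{equation}
\mathcal G_l=\min_{0<u\leq h_1}g(u)\longrightarrow\inf_{0<u\leq h_1}F(u)=F(0^+).
\end{equation}
Coexistence therefore occurs exactly when $F(h_0)>F(0^+)$. Now $F$ increases up to the first zero of $P$, decreases up to $h_0$, and then increases again. So in both cases, for $0<T<T_c$,
\begin{equation}
\text{coexistence occurs}
\quad\Longleftrightarrow\quad
F(h)>F(0^+)\ \text{ for all }h>0 .
\label{eq:Fcriterion}
\end{equation}

If the entropy is unbounded, then $F(0^+)=-\infty$ and this condition always holds. If instead $S\to S_\infty<\infty$ at large radius, then $F(h)-F(0^+)=T(S_\infty-S)-E$, and the condition reads $T>E/(S_\infty-S)$ for all $h$. This positive ratio tends to zero as $h\to\infty$. It also does so as $h\to0$, because
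\begin{equation}
S_\infty-S=\frac{8\pi^2}{3}\int_0^h\frac{\rho'(u)}{u^4}\,du\geq\frac{2\pi E}{h}.
\end{equation}
It therefore attains a positive maximum. That maximum is smaller than $T_c$, since $P>0$ on the critical isotherm makes $F$ increasing there. We have shown that a first-order transition occurs at a temperature $T>0$ if and only if
\begin{equation}
T_0<T<T_c,
\qquad
T_0=
\begin{cases}
\displaystyle\max_{R_A}\frac{E}{S_\infty-S}>0, & S\text{ bounded},\\[2ex]
0, & S\text{ unbounded},
\end{cases}
\label{eq:T0}
\end{equation}
and that it then occurs at exactly one pressure $P_{\mathrm{coex}}(T)$. For $0<T\leq T_0$ both branches still exist, but $\Delta>0$ and the entire large-horizon branch is metastable.

When $T_0>0$, the two phases do not merge at the lower endpoint. At $T_0$ we have $P_2<0$ and $F(h_0)=F(0^+)$, so $\Delta>0$ for each small $\bar P>0$. The same inequality holds at nearby temperatures, which gives $P_{\mathrm{coex}}<\bar P$. Therefore, as $T\to T_0^+$,
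\begin{equation}
P_{\mathrm{coex}}\to0,\qquad h_l\to0,\qquad h_s\to h_0,\qquad T(S_l-S_s)\to E(h_0).
\end{equation}
The large horizon becomes infinite, while the latent heat tends to the energy inside the small one.

For the LQG entropy, $E=\Lambda R_Ae^{-x}\varphi/2G$ and $S_\infty-S=\pi\Lambda e^{-x}/Gb$. Thus
\begin{equation}
\tau_0=2\pi T_0=\sqrt b\,\max_{x>0}\sqrt x\,\varphi(x).
\end{equation}
From $d\varphi/dx=\varphi-(1-\varphi)/x$ and an integration by parts,
\begin{equation}
\sqrt x\,\frac{d}{dx}\left(\sqrt x\,\varphi\right)
=\left(x+\frac32\right)\varphi-1
=\frac12\int_0^\infty\frac{(3s-1)e^{-xs}}{(1+s)^3}\,ds .
\end{equation}
Multiplied by $e^{x/3}$, the last integral is strictly decreasing in $x$. The maximum is therefore at the unique root $x_0$ of $(x+3/2)\varphi(x)=1$, and
\begin{equation}
\varphi(1)\leq\frac{\tau_0}{\sqrt b}=\frac{2\sqrt{x_0}}{2x_0+3}\leq\frac1{\sqrt6}.
\label{eq:tau0bounds}
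\end{equation}
With $\varphi(1)=0.40365\ldots$ and Eq.~\eqref{eq:LQGcritical}, this gives
\begin{equation}
0.950<\frac{T_0}{T_c}<0.962
\label{eq:window}
\end{equation}
for all $q>1$, $\Lambda$ and $G$. Interpolation in the tables of Ref.~\cite{AS} gives $x_0\simeq1.13$ and $T_0\simeq0.952\,T_c$. The temperature $0.98T_c$ examined in Ref.~\cite{CSR2026} lies inside this narrow interval. At $0.95T_c$ and below, the coexistence conditions have no solution. For the R\'enyi entropy, by contrast, coexistence persists down to zero temperature.

\section{Critical Exponents and Universality Classes}
\label{sec:exponents}

We now drop conditions (i)--(iii) and consider any critical point with $T_c>0$. Let
\begin{equation}
t=\frac{T}{T_c}-1,\qquad \nu=\frac{V}{V_c}-1 .
\end{equation}
Since $\tau_{\mathrm{sp}}$ is analytic and not constant, $1-\tau_{\mathrm{sp}}/\tau_c=c\,\nu^n+O(\nu^{n+1})$ with $c\neq0$ and $n\geq2$. Equation~\eqref{eq:factor} becomes
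\begin{equation}
\partial_\nu P=-B(\nu)\left[t+c\,\nu^n+O(\nu^{n+1})\right],
\qquad
B=\frac{\tau_ch\rho''}{9(1+\nu)} .
\label{eq:normal}
\end{equation}
The coefficient $B_0=B(0)$ cannot vanish, because $\rho''\neq0$ on the spinodal. The nonvanishing of the mixed derivative $\partial_T\partial_VP$, which has so far been checked separately in each model, is thus automatic.

The critical point is stable exactly when $n=2k$ is even and $B_0c>0$, which we now assume. On the critical isotherm and the critical isochore, respectively,
\begin{equation}
P-P_c\simeq-\frac{B_0c}{2k+1}\nu^{2k+1},
\qquad
\kappa_T=\frac1{B_0t}.
\end{equation}
Hence $\delta_{cr}=2k+1$ and $\gamma_{cr}=1$, while $C_V=0$ gives $\alpha_{cr}=0$.

Near the critical point, an unstable segment is present only for $t/c<0$. On that side put $t=-c\lambda^{2k}$ and $\nu=\lambda\xi$, with $\lambda>0$. Then
\begin{equation}
\partial_\nu P=B_0c\,\lambda^{2k}\,\Pi(\xi,\lambda),
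\qquad
\Pi=1-\xi^{2k}+O(\lambda),
\end{equation}
where $\Pi$ is analytic in both variables. Since $d\mathcal G=V\,dP$ on an isotherm, equality of the pressures and of the Gibbs free energies reads
\begin{equation}
\int_{\xi_s}^{\xi_l}\Pi\,d\xi=0,
\qquad
\int_{\xi_s}^{\xi_l}\xi\,\Pi\,d\xi=0 .
\end{equation}
At $\lambda=0$ these are solved by $\xi_l=-\xi_s=\xi_0$ with $\xi_0^{2k}=2k+1$. The Jacobian with respect to $(\xi_l,\xi_s)$ is $\Pi(\xi_l)\Pi(\xi_s)(\xi_l-\xi_s)=8k^2\xi_0\neq0$, so the solution continues analytically to small $\lambda$. It is the only coexisting pair on these two branches, because their Gibbs difference is monotonic in $P$. Therefore
\begin{equation}
\nu_{l,s}=\pm\left[(2k+1)\left|\frac tc\right|\right]^{1/(2k)}\left[1+O(\lambda)\right],
\qquad
\kappa_T\big|_{l,s}\simeq\frac{1}{2k|B_0t|}.
\label{eq:coexlocal}
\end{equation}
Every stable critical point at positive temperature thus has
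\begin{equation}
(\alpha_{cr},\beta_{cr},\gamma_{cr},\delta_{cr})=\left(0,\frac1{2k},1,2k+1\right),
\label{eq:exponents}
\end{equation}
where, by Eq.~\eqref{eq:tausp'}, $2k-1$ is the multiplicity of the root of Eq.~\eqref{eq:criterion}. A simple root gives the usual mean-field values, and this is the case for every critical point of the family~\eqref{eq:family}. No entropy of the kind considered here produces the isolated critical points of Lovelock black holes, which have $\beta_{cr}=1$ and $\gamma_{cr}>1$ \cite{Dolan2014}.

For $k\geq2$, the scaling relations involve the heat capacity on the two-phase side. At $V=V_c$, the common-tangent free energy differs from the homogeneous one by
\begin{equation}
-V_c\int_0^{\nu_l}(P-P_{\mathrm{coex}})\,d\nu
=V_c\int_0^{\nu_l}\nu\,\partial_\nu P\,d\nu
=-\frac{k\xi_0^2}{2k+2}V_cB_0c\,\lambda^{2k+2}\left[1+O(\lambda)\right].
\end{equation}
This expression is analytic in $\lambda$ and scales as $|t|^{1+1/k}$. Two temperature derivatives give the exponent $\alpha'_{cr}=1-1/k$, for which
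\begin{equation}
\alpha'_{cr}+2\beta_{cr}+\gamma_{cr}=\alpha'_{cr}+\beta_{cr}(1+\delta_{cr})=2 .
\end{equation}
These values are the familiar Landau exponents of a multicritical point, with $k=2$ the tricritical case \cite{LawrieSarbach1984}.

It remains to show that every $k$ occurs. Equation~\eqref{eq:spinodal} can be solved for the entropy once the spinodal is prescribed:
\begin{equation}
S_R\propto\frac1{h^2}\exp\int^h\frac{2\,du}{\ell(u)},
\qquad \ell=h-\tau_{\mathrm{sp}} .
\label{eq:inverse}
\end{equation}
In units with $h_c=1$, choose
\begin{equation}
\tau_{\mathrm{sp}}=\frac1{2k}-\left(h+\frac1{2k}\right)\zeta^{2k},
\qquad
\zeta=\frac{h^2-1}{h^2+1}.
\label{eq:example}
\end{equation}
From $1-\zeta^{2k}\leq k(1-\zeta^2)$ we get $\ell\geq h-2h^2/(1+h^2)^2>0$. Hence Eq.~\eqref{eq:inverse} defines an increasing analytic entropy for all $R_A>0$, with $\rho''>0$. Moreover, $\ell=2h+O(h^2)$ as $h\to0$ and $\ell=2h+O(1/h)$ as $h\to\infty$. Thus $S_R/R_A$ has a positive limit at each end, and both small and large horizons obey an area law. The spinodal~\eqref{eq:example} has a maximum of order $2k$ at $h=1$, with $\tau_c=1/(2k)$. This is a physical critical point with the exponents~\eqref{eq:exponents}.

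Equation~\eqref{eq:normal} also fixes the side on which coexistence occurs. The sign of $c$ is that of $B_0$, which by Eq.~\eqref{eq:rhopsp} is that of $\rho+p$. Coexistence therefore lies below $T_c$ if the critical state obeys the null energy condition, and above $T_c$ if it violates it. This argument, the exponents and the second form of Eq.~\eqref{eq:criterion} use only $S_R\neq0$ at the critical point. They therefore apply to the model of Ref.~\cite{Kong2022}, where $S_R\propto R_A+2\alpha/R_A$ with $\alpha<0$. Equation~\eqref{eq:criterion} returns the radius $R_c^2=(6-4\sqrt3)\alpha$ found there. At this radius $\rho''\propto1+6\alpha/R_c^2<0$, which explains the inverted transition of that model.

\section{Cosmological Accessibility of the Transition}
\label{sec:cosmological}

A cosmological solution traces a curve in the $(h,\tau)$ plane. To locate it, we assume (i)--(iii) again, together with
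\begin{enumerate}
\item[(iv)] $\mu(h)=h\rho''/\rho'=2-R_AS_{RR}/S_R$ is strictly decreasing in $h$.
\end{enumerate}
We write $\mu_0=\mu(0^+)\leq\infty$. For the family~\eqref{eq:family}, $\mu=1+2X$, so (iv) holds with $\mu_0=1+2m$.

Let $w=p/\rho$ refer to the total matter content, with arbitrary continuous time dependence. Equations~\eqref{eq:rhop} and \eqref{eq:Ph} give
\begin{equation}
\tau=h-\frac32(1+w)\frac{\rho}{\rho'},
\qquad
\partial_hP=\frac{2\rho'}{3}\,\frac{w_{\mathrm{sp}}-w}{1+w_{\mathrm{sp}}},
\qquad
1+w_{\mathrm{sp}}(h)=\frac{4\rho'^2}{3\rho\rho''}.
\label{eq:wsp}
\end{equation}
The horizon is thus locally stable exactly when $w<w_{\mathrm{sp}}(h)$. By (iv), $\rho'(u)<\rho'(h)(u/h)^{\mu(h)}$ for $u<h$. Integration from $0$ to $h$ yields
\begin{equation}
\frac{\rho}{h\rho'}<\frac1{1+\mu},
\label{eq:rhobound}
\end{equation}
and consequently
\begin{equation}
w_{\mathrm{sp}}(h)>\frac13+\frac4{3\mu(h)}>w_*,
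\qquad
w_*=\frac13+\frac4{3\mu_0}.
\label{eq:wstar}
\end{equation}
No history with $w\leq w_*$ touches the spinodal or the critical point. Since $w_*\geq1/3$, this covers every mixture of radiation, dust and non-negative vacuum energy, for any spatial curvature.

The threshold $w_*$ cannot be raised. Fix $w_*<w\leq1$ and suppose that $w_{\mathrm{sp}}\geq w$ for all $h$. We have $(\rho/\rho')'=1-4/[3(1+w_{\mathrm{sp}})]$, and $\rho/\rho'\to0$ as $h\to0$ by Eq.~\eqref{eq:rhobound}. Hence
\begin{equation}
\frac{\rho}{h\rho'}\geq1-\frac{4}{3(1+w)}>\frac1{1+\mu_0},
\end{equation}
which contradicts Eq.~\eqref{eq:rhobound} as $h\to0$. So $w_{\mathrm{sp}}<w$ somewhere. At large $h$, conditions (i) and (iv) give $\mu\to1$, so $w_{\mathrm{sp}}>1$ there. A flat universe with constant $w$ has $\rho\propto a^{-3(1+w)}$ and passes through all values of $h$. It therefore crosses the spinodal whenever $w_*<w\leq1$.

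The critical point is reached exactly when $w$ equals $w_c=w_{\mathrm{sp}}(h_c)$ at an instant with $h=h_c$. Since $P_c=\frac12(1-w_c)\rho(h_c)>0$,
\begin{equation}
w_*<w_c<1 .
\end{equation}
The critical point is thus accessible to matter obeying the dominant energy condition, and the flat universe with constant $w=w_c$ passes through it. For the R\'enyi entropy $w_*=7/9$. For the LQG entropy, where $\varphi(x_c)\simeq0.2678$,
\begin{equation}
w_*=\frac13,
\qquad
w_c=\frac{2(3-\sqrt5)}{3\varphi(x_c)}-1\simeq0.902 ,
\label{eq:wc}
\end{equation}
independently of $q>1$, $\Lambda$ and $G$.

The coexistence curve behaves differently. Consider any history with $-1\leq w\leq w_*$. While $h\geq h_c$, its pressure satisfies $\bar P=\frac12(1-w)\rho>P_c$. Every isotherm takes such a value only once. This is clear for $\tau\geq\tau_c$. For $\tau<\tau_c$ we have $P(u,\tau)<P_c$ for $u\leq h_c$, and beyond $h_c$ the isotherm first falls and then rises. By Eq.~\eqref{eq:g}, the state is therefore globally stable.

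For $h<h_c$, compare the state with a horizon of size $1/h_c$:
\begin{equation}
g(h_c)-g(h)=4\pi\int_h^{h_c}\frac{P(u,\tau)-P(h,\tau)}{u^4}\,du .
\end{equation}
This expression increases with $\tau$, because $\rho'$ is increasing. Since $w\geq-1$ means $\tau\leq h$, it is bounded by its value at $\tau=h$, where $\bar P=\rho(h)$:
\begin{equation}
g(h_c)-g(h)\leq\rho(h)V_c-E(h_c)+\frac{h}{2\pi}\left(S|_h-S|_{h_c}\right).
\end{equation}
By (ii), $hS=S/R_A\to0$ as $h\to0$, so the right-hand side tends to $-E(h_c)<0$. The state is therefore metastable for all $h$ below a value that depends only on the entropy.

According to Sec.~\ref{sec:gibbs}, the metastable states with $h<h_c$ fill the region between the spinodal and the large-horizon side of the coexistence curve. The history cannot cross the spinodal. Hence every history with $-1\leq w\leq w_*$ that runs from $h\geq h_c$ to sufficiently small $h$ crosses the coexistence curve.

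For the LQG entropy the crossing can be located. For $-1\leq w\leq1/3$, Eqs.~\eqref{eq:wsp} and \eqref{eq:rhobound} with $\mu=1+2x$ give
\begin{equation}
\frac{hx}{1+x}<\tau\leq h,
\qquad h=\sqrt{b/x}.
\label{eq:taurange}
\end{equation}
For $x\leq x_c$ we have already shown global stability. For $x_c\leq x\leq3$ we have $\tau>\sqrt{3b}/4>\tau_c$, so the state is still globally stable. For $x\geq6.2$ we have $\tau<0.402\sqrt b<\tau_0$ by Eq.~\eqref{eq:tau0bounds}, so it is metastable. All crossings therefore occur in the interval
\begin{equation}
3<|\beta|R_A^2<6.2 .
\label{eq:crossing}
\end{equation}
In a flat universe, Eq.~\eqref{eq:taurange} also gives $-\dot H/H^2=2(1-\tau/h)<1/2$ in this interval, so the crossing takes place during accelerated expansion. If $H$ decreases to a limit $H_\infty$, the horizon remains globally stable when $H_\infty^2\geq|\beta|/3$. It ends up permanently metastable when $H_\infty^2<|\beta|/6.2$.

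\section{Thermodynamic Geometry}
\label{sec:ruppeiner}

For an equation of state linear in $T$, the normalized Ruppeiner curvature of Wei, Liu and Mann \cite{WeiLiuMann2019} is $R_N=\frac12-\frac12T^2(\partial_T\partial_VP/\partial_VP)^2$. Equation~\eqref{eq:factor} reduces it to
\begin{equation}
R_N=\frac12-\frac{\tau^2}{2(\tau-\tau_{\mathrm{sp}})^2},
\label{eq:RN}
\end{equation}
with $R_N=1/2$ where $\rho''=0$. For every entropy, $R_N$ thus diverges at positive temperature on the spinodal and nowhere else.

Near a stable critical point, $(\tau-\tau_{\mathrm{sp}})/\tau_c=t+c\,\nu^{2k}+O(\nu^{2k+1})$. On either coexisting branch this equals $-2kt\,[1+O(\lambda)]$, by Eq.~\eqref{eq:coexlocal}. Therefore
\begin{equation}
R_N\simeq
\begin{cases}
-1/(2t^2), & \text{critical isochore},\\
-1/(2c^2\nu^{4k}), & \text{critical isotherm},\\
-1/(8k^2t^2), & \text{coexistence curve}.
\end{cases}
\end{equation}
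For the LQG entropy, Eq.~\eqref{eq:quadratic} gives $1-\tau_{\mathrm{sp}}/\tau_c\simeq(\sqrt5/2)\phi^2$ with $\phi=v/v_c-1$. This reproduces the law $R_N\simeq-\frac25\phi^{-4}$ of Ref.~\cite{CSR2026}. For $k=1$ the last line is the constant $-1/8$ known for black holes with a cubic critical isotherm \cite{WeiLiuMann2019,Hu2021} and for particular FLRW models \cite{AbdusattarRuppeiner2023,Housset2024}. In general, the amplitude on the isochore is the same for all entropies, while the amplitude on the coexistence curve identifies the universality class.

\section{Conclusions}
\label{sec:conclusions}

We have reduced the critical behavior of the FLRW apparent horizon to the shape of the function $\sqrt{dS/dR_A}$. Equation~\eqref{eq:criterion} locates the critical points, Eq.~\eqref{eq:iff} decides whether a physical one exists, and Eq.~\eqref{eq:exponents} lists the universality classes, all of which occur. Under conditions (i)--(iii), Eq.~\eqref{eq:T0} gives the full temperature range of the first-order transition. With (iv) added, Eq.~\eqref{eq:wstar} gives the sharp stiffness that matter must exceed to destabilize the horizon.

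For the non-extensive LQG entropy, these results complete the phase diagram of Ref.~\cite{CSR2026} and answer the accessibility question posed there. Coexistence is restricted to $0.952\,T_c\lesssim T<T_c$. The critical point is reached only by nearly stiff matter. Radiation, dust and non-negative vacuum energy keep the horizon locally stable at all times, but carry it across the coexistence curve if it grows through the interval~\eqref{eq:crossing}.

The analysis assumes that the entropy depends only on the horizon radius and that the pressure is the total work density. The entropies with $k\geq2$ are tuned constructions, and we do not derive them from a microscopic model. Metastability here means that another horizon state at the same $T$ and $P$ has a lower Gibbs free energy. The Friedmann solution itself is smooth across the coexistence curve, and the first law provides neither a decay mechanism nor a rate. Whether a metastable horizon actually decays remains open.

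\end{document}
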